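\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Limit sets as meromorphic Julia sets]{On quasiconformal equivalence of Kleinian limit sets and meromorphic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Apollonian gasket is known to be quasiconformally different from every rational Julia set. We prove that it is quasiconformally homeomorphic to the Julia set of a hyperbolic meromorphic function $R(e^z)$, where $R$ is a cubic rational map. We also show that every polyhedral circle packing is, up to a quasiconformal map, the Julia set of a transcendental meromorphic function. So is every limit set of a finitely generated Kleinian group that is disconnected, or that has two complementary components with three common boundary points.
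\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Does the quasiconformal geometry of a fractal reveal what kind of dynamical system produced it? Lodge, Lyubich, Merenkov and Mukherjee \cite{LLMM23} conjectured that a connected limit set of a Kleinian group, other than a topological circle or sphere, is never quasiconformally homeomorphic to the Julia set of a rational map. Luo and Zhang \cite{LZ24} proved this for the Apollonian gasket. An exception, the fat basilica, has since been found \cite{LMM26}, but the conjecture is still expected to hold for gaskets.

We show that the distinction collapses, for the Apollonian gasket and for large classes of other limit sets, once the map is allowed a single essential singularity. Throughout, two sets are \emph{quasiconformally homeomorphic} if a quasiconformal self-map of $\Ch$ carries one onto the other. Julia sets of transcendental functions contain $\infty$. Kleinian groups are non-elementary and have non-empty domain of discontinuity.

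\begin{theorem}\label{thm:A}
There is a rational map $R$ of degree $3$ such that the Julia set of
$$f(z)=R(e^z)$$
is quasiconformally homeomorphic to the Apollonian gasket. The Fatou set of $f$ is the basin of one attracting fixed point, and it contains all of the finitely many singular values of $f$.
\end{theorem}

A \emph{kissing reflection group} is generated by the reflections in finitely many circles bounding disks with disjoint interiors. Our second theorem applies to general groups.

\begin{theorem}\label{thm:B}
Let $\Lambda$ be the limit set of a finitely generated Kleinian group. Suppose that one of the following holds:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $\Lambda$ is disconnected;
\item two components of $\Ch-\Lambda$ have at least three common boundary points;
\item $\Lambda$ is the limit set of a kissing reflection group.
\end{enumerate}
Then $\Lambda$ is quasiconformally homeomorphic to the Julia set of a transcendental meromorphic function.
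\end{theorem}

\begin{remark}
Condition (2) holds if the quotient $3$-manifold has incompressible boundary and contains an essential product $I$-bundle over a surface of negative Euler characteristic. Nothing is asked of the rest of the manifold. In cases (1) and (2) the group may be geometrically infinite, and $\Lambda$ may contain Sierpi\'nski carpets.
\end{remark}

Recall that a \emph{function group} is a finitely generated Kleinian group whose domain of discontinuity $\Omega$ has an invariant component. It is \emph{totally degenerate} if $\Omega$ is connected and simply connected.

\begin{cor}\label{cor:C}
The following sets are quasiconformally homeomorphic to Julia sets of transcendental meromorphic functions:
\begin{itemize}
\item the residual set of any polyhedral circle packing in the sense of \cite{KN19};
\item the limit set of any function group that is not totally degenerate.
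\end{itemize}
\end{cor}

The second family includes the geometrically finite Bers boundary groups of punctured surfaces. Their limit sets fall into infinitely many quasiconformal classes, and none of these contains a rational Julia set \cite[Theorems A and C]{LMM26}.

Poles cannot be avoided in Theorem \ref{thm:A}, and some hypothesis is needed in Theorem \ref{thm:B}.

\begin{prop}\label{prop:D}
\leavevmode
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item No homeomorphism of $\Ch$ carries the Apollonian gasket onto the Julia set of a transcendental entire function.
\item A Sierpi\'nski carpet limit set of a convex cocompact Kleinian group is not quasiconformally homeomorphic to the Julia set of a transcendental meromorphic function.
\end{enumerate}
\end{prop}
Part (2) is a direct consequence of a theorem of Merenkov \cite{Mer14}.

\subsection{Historical background}
Carpet Julia sets of rational maps were separated from carpet limit sets in \cite{Mer14,BLM16} by means of quasisymmetric rigidity. Gaskets are more delicate. The Apollonian gasket is homeomorphic to a rational Julia set \cite{LLMM23}, and so is every connected limit set of a kissing reflection group \cite{LLM22}. A gasket Julia set can even be locally quasiconformally homeomorphic to a gasket limit set \cite{LN24}. The global obstructions of \cite{LZ24} cover the Apollonian gasket in all degrees, and all geometrically finite gasket limit sets in degree two.

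In the positive direction, Luo, Mj and Mukherjee \cite{LMM26} proved that geometrically finite Bers boundary groups of closed surfaces have limit sets quasiconformally homeomorphic to the Julia set of $z^2-3/4$. Their theorem relies on the flexibility of the basilica. The Apollonian gasket lies at the other extreme, since all of its homeomorphisms are M\"obius or anti-M\"obius \cite{LLMM23}. See \cite{HL26} for a general account of these two regimes.

For meromorphic functions, Mart\'i-Pete, Rempe and Waterman \cite{MRW22} realized every planar continuum with empty interior as a \emph{component} of a Julia set. The problem here is to prescribe the whole Julia set.

\subsection{Strategy and techniques}
In both theorems we construct a quasiregular map $F:\C\to\Ch$ that leaves $\Lambda$ completely invariant. We arrange that prepoles are dense in $\Lambda$, and that each orbit visits the non-holomorphic locus of $F$ a bounded number of times. The surgery principle of Shishikura \cite{Shi87} then makes $F$ meromorphic.

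The obstruction in \cite{LZ24} comes from periodic tangency points, which a rational map is forced to have. In Theorem \ref{thm:A}, every tangency point lands on the essential singularity instead. In Theorem \ref{thm:B}, the whole non-holomorphic locus escapes to infinity.

For the second construction, call a quasiregular map $\beta:\Ch\to\Ch$ of degree at least $2$ a \emph{bubble map} for $\Lambda$ if
\begin{enumerate}[label=(B\arabic*)]
\item $\beta^{-1}(\Lambda)=\Lambda$;
\item $\beta$ is holomorphic near all but finitely many points of $\Lambda$;
\item $\beta$ is the identity near some point of $\Lambda$.
\end{enumerate}

\begin{theorem}\label{thm:E}
If the limit set $\Lambda$ of a Kleinian group admits a bubble map, then $\Lambda$ is quasiconformally homeomorphic to the Julia set of a transcendental meromorphic function.
\end{theorem}

We prove this by inserting infinitely many small conjugates of $\beta$ into a loxodromic element of the group. Surgery that inserts poles along an escaping sequence of disks has been used before, for instance in \cite{Fer21}. In our setting it must also preserve $\Lambda$.

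It then remains to find bubble maps. In case (3) of Theorem \ref{thm:B} they come from the Nielsen map used in \cite{LLMM23,LLM22}. In case (2) they come from a pair of pants. In case (1) they come from shifting an infinite row of pieces of $\Lambda$.

\subsection{Notes and discussions}
Our results do not settle the remaining cases of the conjecture for rational maps. Nor is Theorem \ref{thm:B} a complete classification. For example, it does not treat totally degenerate groups, or gaskets that do not come from kissing reflection groups. The functions it produces have escaping critical orbits. We do not know which of these limit sets can also be realized with finitely many singular values, as in Theorem \ref{thm:A}.

\subsection{Structure of the paper}
The surgery principle is recalled in \S\ref{sec:surgery}. Theorem \ref{thm:A} is proved in \S\ref{sec:apollo}, and Theorem \ref{thm:E} in \S\ref{sec:criterion}. Bubble maps are constructed in \S\ref{sec:bubbles}, which completes the proof of Theorem \ref{thm:B}. Proposition \ref{prop:D} is proved in \S\ref{sec:non}.

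\section{Straightening quasiregular maps}\label{sec:surgery}
Quasiregular maps are allowed to have poles. An orbit of a map $F:\C\to\Ch$ stops when it reaches $\infty$, and its starting point is then called a \emph{prepole}. The Fatou set of a transcendental meromorphic function is the largest open set on which all iterates are defined and form a normal family. In particular, prepoles lie in the Julia set; see \cite{Ber93}.

The first lemma is a form of the principle in \cite{Shi87}.

\begin{lem}\label{lem:straighten}
Let $F$ be a $K$-quasiregular map from $\C$ or $\Ch$ to $\Ch$. Suppose that $\bar\partial F=0$ almost everywhere outside a measurable set $N$, and that every orbit visits $N$ at most $m$ times. Then there is a quasiconformal map $\psi$ of $\Ch$, fixing $\infty$, such that $f=\psi\circ F\circ\psi^{-1}$ is meromorphic.
\end{lem}
\begin{proof}
Pull back the standard conformal structure by $F^n$. Almost everywhere, the result has dilatation at most $K^m$ and is independent of $n$ for large $n$. The limit is a bounded $F$-invariant conformal structure. The measurable Riemann mapping theorem provides $\psi$.
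\end{proof}

\begin{lem}\label{lem:julia}
Let $F:\C\to\Ch$ be as in Lemma \ref{lem:straighten}, with infinitely many poles. Let $\Lambda\ni\infty$ be a compact set with $F^{-1}(\Lambda)=\Lambda-\{\infty\}$, in which the prepoles are dense. Then $f$ is transcendental, and its Julia set is $\psi(\Lambda)$.
\end{lem}
\begin{proof}
The function $f$ has infinitely many poles, so it is transcendental. On the complement of $\psi(\Lambda)$ all iterates are defined and omit the infinite set $\psi(\Lambda)$. By Montel's theorem this complement lies in the Fatou set. Conversely, $\psi(\Lambda)$ is the closure of the prepoles of $f$.
\end{proof}

\section{The Apollonian gasket}\label{sec:apollo}
We work with the strip model. Let $\cD_0$ be the family of open disks
$$H_+=\{\im z>0\},\quad H_-=\{\im z<-1\},\quad C_n=\{|z-n+\tfrac i2|<\tfrac12\}\quad(n\in\Z).$$
Three pairwise tangent disks leave two closed curvilinear triangles, called their \emph{interstices}. Each interstice has a unique inscribed disk. Let $\cD_{k+1}$ consist of $\cD_k$ together with the disks inscribed in the interstices of all pairwise tangent triples from $\cD_k$. The Apollonian packing is $\bigcup_k\cD_k$, and the gasket $\cA$ is the complement of the union of its disks.

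We use two standard facts. The tangency points are dense in $\cA$. Any ordered triple of pairwise tangent disks of the packing is sent to any other by a unique M\"obius map, and this map preserves the packing.

\subsection{The map on the gasket}
Define $\nu:\cD_0\to\cD_0$ by
$$\nu(H_\pm)=H_+,\qquad \nu(C_{3j})=H_-,\qquad \nu(C_{3j+1})=C_0,\qquad \nu(C_{3j+2})=C_1.$$
Let $I_n^\pm$ be the bounded interstice of the triple $(H_\pm,C_n,C_{n+1})$. Let $m_n^\pm$ be the M\"obius map sending this triple to $(H_+,\nu(C_n),\nu(C_{n+1}))$, and set
$$F=m_n^\pm\quad\text{on }I_n^\pm.$$
These interstices cover the complement in $\C$ of the disks of $\cD_0$. They meet only at tangency points, where the definitions agree. Thus $F$ is continuous, and $F(z+3)=F(z)$. Writing $m_n=m_n^+$ and comparing tangency points, we find
\begin{equation}\label{eq:m}
m_0(z)=1-\frac1z,\qquad m_1(z)=z-1,\qquad m_2(z)=\frac1{3-z}.
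\end{equation}

For each $D\in\cD_0$, the map $F:\partial D\cap\C\to\partial\nu(D)$ is an orientation-preserving, piecewise M\"obius covering. We compute its degree. The triples around $I_n^+$ and $I_n^-$ have opposite cyclic orders. Therefore
\begin{equation}\label{eq:two}
F(I_n^+)\text{ and }F(I_n^-)\text{ are the two interstices of }(H_+,\nu(C_n),\nu(C_{n+1})).
\end{equation}
Together they cover the boundary of each of these three disks once. The disk $C_n$ borders two such pairs, so $F$ has degree $2$ on $\partial C_n$. Similarly, one period of $\partial H_+\cup\partial H_-$ covers $\partial H_+$ three times. By \eqref{eq:m}, a period of $\partial H_+$ covers it once. So a period of $\partial H_-$ covers it twice.

\subsection{Extension to the disks}
If $\varphi$ is an orientation-preserving, locally bi-Lipschitz double cover of the unit circle, then $re^{i\theta}\mapsto r^2\varphi(e^{i\theta})$ is a quasiregular extension to $\D$ with one critical point. We use this formula, in conformal coordinates, to extend $F$ periodically to maps $C_n\to\nu(C_n)$. The quotient $H_-/3\Z$ is a punctured disk. After filling in the puncture, the same formula gives a periodic extension $H_-\to H_+$.

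The disk $H_+$ is mapped into itself, so it needs more care. Put $\omega=e^{\pi i/3}$ and consider the following subsets of $H_+$:
\begin{align*}
\Pi&=\{z\in H_+:|z-n-\tfrac12|\ge\tfrac12\text{ for all }n\in\Z\},\\
\Delta&=\Pi\cap\{0\le\re z\le1\},\qquad Q=\Pi\cap\{0\le\re z\le\tfrac12\},\qquad T=Q\cap\{|z|\ge1\}.
\end{align*}
Thus $\Delta$ is the ideal triangle with vertices $0,1,\infty$. The triangle $Q$ has vertices $0,\frac{1+i}2,\infty$, and $T$ has vertices $\infty,i,\omega$. Both lists are in counterclockwise order.

\begin{lem}\label{lem:H}
The map $F|_\R$ has a continuous $3$-periodic extension $F:H_+\to H_+$ of bounded dilatation, which is locally Lipschitz on $(H_+\cup\R)-\Z$, such that
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item $F$ is holomorphic on $H_+-\Pi$ and on $\Int T$;
\item $F^3(\Pi)\subseteq T$, and $F(T)$ lies in a compact subset of $T$;
\item $F(z)\to\omega$ as $\im z\to+\infty$.
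\end{enumerate}
\end{lem}
\begin{proof}
On the half-disk over $[n,n+1]$ we set $F=m_n$. It remains to define $F$ on $\Pi$, and we begin with $Q$.

Let $\Phi_0:Q\to T$ be the conformal map matching the vertices in the order listed above. In the coordinate $u=-1/z$ on the source, $Q$ is the region
$$\{-1\le\re u\le0,\ |u+1|\ge1,\ \im u>0\}.$$
Its side on $\partial\Pi$ is $\{-1+it:t\ge1\}$, and $m_0$ sends $-1+it$ to $it$. The subset $T$ of $Q$ lies in $\{|u|\le1\}$.

Define $h:[1,\infty)\to[1,\infty)$ by $\Phi_0(-1+ih(t))=it$. By Schwarz reflection, $h$ is a diffeomorphism up to the endpoint, since the corresponding corners of $Q$ and $T$ are both right angles. Reflection also gives $\Phi_0(u+2)=\Phi_0(u)+1$ for large $\im u$, so $h'(t)\to2$. Hence the map $\chi:Q\to Q$ given by
$$\chi(u)=\re u+ih(\im u)\quad(\im u\ge1),\qquad\chi(u)=u\quad(\im u\le1)$$
is bi-Lipschitz in the coordinate $u$. Set $F=\Phi_0\circ\chi$ on $Q$. This is a quasiconformal map onto $T$. It is conformal on $\Int T$, and it equals $m_0$ on $Q\cap\partial\Pi$.

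Let $r_0(z)=-\bar z$, $r_1(z)=1-\bar z$ and $r_2(z)=1/\bar z$. The two vertical sides of $Q$ are fixed by $r_0$ and $r_1$, and their images are fixed by $r_1$ and $r_2$ respectively. We may therefore extend $F$ to $\Pi$ by the rules
$$F\circ r_0=r_1\circ F,\qquad F\circ r_1=r_2\circ F.$$
Then $F(z+1)=1/(1-F(z))$ on $\Pi$, so $F$ is $3$-periodic. From \eqref{eq:m} one checks that
$$m_0\circ r_1=r_2\circ m_0,\qquad m_{n+1}(z+1)=\frac1{1-m_n(z)}.$$
So the two definitions of $F$ agree along all of $\partial\Pi$.

The reflections $r_1$ and $r_2$ preserve $\Delta$ and fix $\omega$. This gives (3), and also
$$F(\Pi)\subseteq\Delta,\qquad F(\Delta)=T\cup r_2(T)\subseteq Q,\qquad F(Q)=T\subseteq Q.$$
Finally, $T\cup\{\infty\}$ is compact, and $F|_Q$ sends the vertex $\infty$ to $\omega\in T$. This proves (2).
\end{proof}

The map $F:\C\to\Ch$ is now defined everywhere. It is continuous, has bounded dilatation, and is locally Lipschitz in the spherical metric away from a discrete set. Hence it is quasiregular. It sends each disk of the packing into a disk of the packing, and $F^{-1}(\cA)=\cA-\{\infty\}$.

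\subsection{The dynamics}
\begin{lem}\label{lem:land}
Every disk of the packing is eventually mapped into $H_+$. Every finite tangency point is a prepole.
\end{lem}
\begin{proof}
Consider an interstice $I=I_n^\pm$ that is not of the form $I_{3j+1}^+$. By \eqref{eq:m} and \eqref{eq:two}, $F(I)$ is either an interstice of $(H_+,H_-,C_0)$, an interstice of $(H_+,H_-,C_1)$, or the unbounded interstice of $(H_+,C_0,C_1)$. In each case its inscribed disk belongs to $\cD_0$.

We claim that, for $k\ge1$, the map $F$ sends every disk of $\cD_k$ inside $I$ to a disk of $\cD_{k-1}$. We have just seen this for $k=1$. For $k\ge2$, a disk of $\cD_k-\cD_{k-1}$ inside $I$ is tangent to three pairwise tangent disks of $\cD_{k-1}$. Each of these lies in $I$ or bounds it. By induction $m_n^\pm$ sends all three to $\cD_{k-2}$, and the claim follows.

On $I_{3j+1}^+$ the map $F$ is an integer translation onto $I_0^+$, and it preserves each $\cD_k$. Therefore every disk eventually lands in $\cD_0$. Under $\nu$ we have $C_1\mapsto C_0\mapsto H_-\mapsto H_+$, so a disk of $\cD_0$ reaches $H_+$ in at most four more steps.

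Now suppose that two disks are tangent at a finite point $x$. They lie in or bound a common $I_n^\pm$, so they are mapped into two \emph{distinct} disks tangent at $F(x)$. If the orbit of $x$ never reached $\infty$, the two disks could not both end up in $H_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $\bar\partial F=0$ almost everywhere outside
$$N=H_-\cup\bigcup_nC_n\cup(\Pi-T).$$
An orbit visits $H_-\cup\bigcup_nC_n$ at most four times. By Lemma \ref{lem:H}, it visits $\Pi-T$ at most three times. The points of $3\Z$ are poles, and prepoles are dense in $\cA$ by Lemma \ref{lem:land}. Lemmas \ref{lem:straighten} and \ref{lem:julia} give a transcendental meromorphic function $f=\psi\circ F\circ\psi^{-1}$ with Julia set $\psi(\cA)$.

Write $F(z)=G(e^{2\pi iz/3})$. By construction $G$ extends to a quasiregular map of $\Ch$, with $G(0),G(\infty)\in H_+$. By \eqref{eq:two}, a point of $\cA$ lying on no circle of the packing has exactly three preimages under $G$, all of them simple. So $G$ has degree $3$ and four critical points. These are the ones placed in the quotients of $C_0,C_1,C_2$ and $H_-$.

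The invariant conformal structure is $3$-periodic because $F$ is. Hence $\psi$ conjugates $z\mapsto z+3$ to a translation, which we normalize to be $z\mapsto z+2\pi i$. Then $f(z)=R(e^z)$, where $R$ is a rational map that differs from $G$ by homeomorphisms of the source and target. In particular $\deg R=3$. The singular values of $f$ are among $R(0)$, $R(\infty)$ and the critical values of $R$, so they lie in the Fatou set.

Finally, $f$ restricts to a non-injective self-map of the Jordan domain $\psi(H_+)$. By Lemma \ref{lem:H}(2) this map has a relatively compact orbit. By the Denjoy--Wolff theorem it has an attracting fixed point that attracts all of $\psi(H_+)$. By Lemma \ref{lem:land} the basin is the whole Fatou set.
\end{proof}

\section{From bubble maps to Julia sets}\label{sec:criterion}
In this section we prove Theorem \ref{thm:E}. Let $\Gamma$ be a Kleinian group whose limit set $\Lambda$ admits a bubble map $\beta$. We use that $\Lambda$ is perfect, and that pairs of fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$.

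Let $S(\beta)$ be the complement of the open set on which $\beta$ is holomorphic and locally injective. Put $E(\beta)=S(\beta)\cup\beta(S(\beta))$. This set is compact, and by (B1) and (B2) it meets $\Lambda$ in a finite set.

\begin{lem}\label{lem:small}
Every open set $V$ meeting $\Lambda$ contains a closed round disk $D$ with the following property. There is a conjugate $\beta'$ of $\beta$ by an element of $\Gamma$ that is the identity outside a compact subset of $\Int D$ and satisfies $E(\beta')\subseteq D$.
\end{lem}
\begin{proof}
By (B3), there is an open set $W$ that meets $\Lambda$, is disjoint from $E(\beta)$, and on which $\beta$ is the identity. Choose $D\subseteq V$ with $\Int D\cap\Lambda\ne\emptyset$. Take a loxodromic element with repelling fixed point in $W$ and attracting fixed point in $\Int D$. A high power $g$ of it maps $\Ch-W$ into $\Int D$. Set $\beta'=g\beta g^{-1}$.
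\end{proof}

\subsection{The construction}
After a M\"obius conjugation, assume that $\Gamma$ contains $z\mapsto\lambda z$ with $|\lambda|>2$. In particular $\infty\in\Lambda$. Fix open sets $V_1,V_2,\dots$ meeting $\Lambda$, such that every open set meeting $\Lambda$ contains one of them.

We will choose pairs $(D_k,\beta_k)$ as in Lemma \ref{lem:small}, and radii $r_k$, with
$$D_k\subseteq\{r_k\le|z|\le2r_k\},\qquad r_k>2r_{k-1},\qquad r_0=1.$$
Given the first $k$ of them, define
$$O_k=\bigcup_{n\ge1}\lambda^nE(\beta_k),\qquad
F_k(z)=\begin{cases}\lambda\beta_j(z)&\text{if }z\in D_j,\ j\le k,\\ \lambda z&\text{otherwise.}\end{cases}$$
The set $O_k$ is closed in $\C$ and meets $\Lambda$ in a discrete set. The map $F_k:\Ch\to\Ch$ is quasiregular, with dilatation no larger than that of $\beta$, and $F_k^{-1}(\Lambda)=\Lambda$. Each $D_j$ with $j\le k$ contains a pole of $F_k$, because $\beta_j$ has degree at least $2$ and is the identity outside $D_j$.

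Our choices will satisfy two conditions.
\begin{enumerate}[label=(\alph*)]
\item $D_k$ is disjoint from $O_j$ for all $j<k$.
\item There are a set $W_k\subseteq V_k$ and an integer $n_k$ such that $F_{k-1}^{n_k}(W_k)=D_k$, and $F_{k-1}^i(W_k)\subseteq\{|z|<r_k\}$ for $0\le i<n_k$.
\end{enumerate}

Since $O_j\subseteq\{|z|>2r_j\}$, the set $O_j$ is also disjoint from $D_1,\dots,D_j$. Suppose that (a) holds up to index $k$. Then $F_k(z)=\lambda z$ on each $O_j$ with $j\le k$, and
\begin{equation}\label{eq:trap}
F_k(S(\beta_j))\subseteq O_j,\qquad F_k(O_j)\subseteq O_j.
\end{equation}
Thus an orbit of $F_k$ visits $\bigcup_{j\le k}S(\beta_j)$ at most once, and if it does so it tends to $\infty$.

\begin{lem}\label{lem:escape}
Suppose that {\rm(a)} holds up to index $k$. Then every open set $V$ meeting $\Lambda$ contains a point of $\Lambda$ whose $F_k$-orbit tends to $\infty$.
\end{lem}
\begin{proof}
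This is clear for $F_0(z)=\lambda z$, so let $k\ge1$. By Lemma \ref{lem:straighten}, $F_k$ is quasiconformally conjugate to a rational map of degree at least $2$. The point $\infty$ is an attracting fixed point, and by \eqref{eq:trap} it attracts every critical point. Its basin is therefore the whole Fatou set \cite[Theorems 8.6 and 19.1]{Mil06}.

If $V\cap\Lambda$ meets the basin, we are done. Otherwise $V$ meets the Julia set, so its forward images cover the sphere except for at most two points. They contain a point of $\Lambda$ close to $\infty$, and a preimage of this point in $V$ belongs to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Suppose that the first $k-1$ pairs have been chosen. By Lemma \ref{lem:escape}, there are $x\in V_k\cap\Lambda$ and $l\ge0$ with $|F_{k-1}^l(x)|>2r_{k-1}$. Since $\Lambda$ is perfect and $F_{k-1}$ is finite-to-one, we can move $x$ slightly in $\Lambda$ so that $F_{k-1}^i(x)\ne\infty$ for $0\le i\le l$. Choose an open neighborhood $V'\subseteq V_k$ of $x$ and a number $\rho>2r_{k-1}$ such that
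$$F_{k-1}^i(V')\subseteq\{|z|<\rho\}\quad(0\le i\le l),\qquad V'':=F_{k-1}^l(V')\subseteq\{|z|>2r_{k-1}\}.$$
On $V''$ we have $F_{k-1}^m(z)=\lambda^mz$. For large $m$, the set
$$\lambda^mV''-\bigcup_{j<k}O_j$$
is an open subset of $\{|z|>\rho\}$ that meets $\Lambda$. Use Lemma \ref{lem:small} to choose $(D_k,\beta_k)$ inside it, with $D_k$ so small that $|z|\le2r_k$ on $D_k$, where $r_k=\min_{D_k}|z|$. Then (a) holds.

Put $n_k=l+m$ and $W_k=V'\cap F_{k-1}^{-n_k}(D_k)$. For $i\le l$, the set $F_{k-1}^i(W_k)$ lies in $\{|z|<\rho\}$. For $l<i<n_k$ it equals $\lambda^{i-n_k}D_k$, which lies in $\{|z|<r_k\}$ because $|\lambda|>2$. So (b) holds, and the induction is complete.

Define $F:\C\to\Ch$ by $F=\lambda\beta_k$ on $D_k$, and $F(z)=\lambda z$ elsewhere. The disks $D_k$ tend to $\infty$, so $F$ is quasiregular. It has infinitely many poles, and $F^{-1}(\Lambda)=\Lambda-\{\infty\}$. By (a), the inclusions \eqref{eq:trap} hold for $F$. Hence every orbit visits $\bigcup_kS(\beta_k)$ at most once, and $F$ is holomorphic outside this set.

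Since $F=F_{k-1}$ on $\{|z|<r_k\}$, condition (b) gives $F^{n_k}(W_k)=D_k$. As $D_k$ contains a pole, $V_k$ contains a prepole. So prepoles are dense in $\Lambda$, and Lemma \ref{lem:julia} finishes the proof.
\end{proof}

\section{Construction of bubble maps}\label{sec:bubbles}
Let $\Gamma$ be a Kleinian group with limit set $\Lambda$ and domain of discontinuity $\Omega$. Until \S\ref{sec:disc} we assume that $\Lambda$ is connected. Every component $U$ of $\Omega$ is then conformally a disk, with a hyperbolic metric and an ideal boundary circle $\partial^IU$. We make no regularity assumption on $\partial U$.

\subsection{Gluing group elements along a graph}
\begin{lem}\label{lem:circle}
Cut $\D$ into sectors $P_1,\dots,P_k$ by $k\ge2$ radii. Let $\varphi$ be a continuous map of $\partial\D$ that agrees with a conformal automorphism $m_j$ of $\D$ on the arc bounding $P_j$, and let $d\ge1$ be its degree. Then there are a proper quasiregular map $\Phi:\D\to\D$ of degree $d$ and a number $r>0$ such that $\Phi=m_j$ at all points of $P_j$ whose hyperbolic distance from the radii exceeds $r$.
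\end{lem}
\begin{proof}
Consider one of the radii. Identify $\D$ with the upper half-plane so that this radius tends to $\infty$ along the imaginary axis. Let $m$ and $m'$ be the maps on its left and right. Then $m^{-1}m'(z)=az+b$ with $a>0$ and $b\in\R$. Choose a smooth function $\tau:[0,\pi]\to[0,1]$ equal to $1$ on $[0,\pi/4]$ and to $0$ on $[3\pi/4,\pi]$. For large $|z|$ put
$$L(z)=z\,(a+b/z)^{\tau(\arg z)}.$$
In the coordinate $\zeta=\log z$, this is the shear $\zeta\mapsto\zeta+\tau(\im\zeta)\log a$ plus a term that tends to $0$ in the $C^1$ norm. So $L$ is a quasiconformal homeomorphism between neighborhoods of $\infty$ in the closed upper half-plane. The map $m\circ L$ equals $m$ for $\arg z\ge3\pi/4$, and it equals $m'$ for $\arg z\le\pi/4$.

Use these interpolations near the ends of the radii, and the maps $m_j$ elsewhere. This extends $\varphi$ to a local homeomorphism of bounded dilatation on a collar of $\partial\D$ in $\overline\D$. On a thinner collar the extension has a single-valued $d$-th root $\Psi$. This root is locally injective and is injective on $\partial\D$, so it is injective on a still thinner collar.

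Extend $\Psi$ across $\partial\D$ by reflection. The restriction of a quasiconformal map to a compact subset of its domain extends to a quasiconformal map of $\Ch$ \cite[Theorem II.8.1]{LV73}. So $\Psi$ agrees near $\partial\D$ with a quasiconformal self-map $\tilde\Psi$ of $\overline\D$. Set $\Phi=\tilde\Psi^{\,d}$, the pointwise $d$-th power. It differs from the maps $m_j$ only on a compact subset of $\D$ and in Stolz angles around the radii.
\end{proof}

A \emph{transverse graph} is a finite connected graph embedded in $\Ch$ with the following properties. Its vertices $v$ have valence at least $3$ and lie in pairwise distinct components $U_v$ of $\Omega$. Each edge $e$ joins two distinct vertices $v,w$. It consists of a geodesic ray from $v$ in $U_v$, a geodesic ray from $w$ in $U_w$, and their common landing point $x_e\in\Lambda$.

An \emph{admissible labeling} assigns an element $\gamma_P\in\Gamma$ to each face $P$, subject to one condition. If $P$ and $P'$ lie on the two sides of an edge from $v$ to $w$, then $\gamma_P^{-1}\gamma_{P'}$ preserves $U_v$ and $U_w$ and fixes the ideal endpoints of both rays of the edge.

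The rays from $v$ cut $U_v$ into sectors, each contained in a face. By admissibility, the labels of these faces all send $U_v$ to the same component $U_v'$. On the ideal boundary they fit together to form a piecewise M\"obius covering
$$\varphi_v:\partial^IU_v\to\partial^IU_v'.$$

\begin{prop}\label{prop:glue}
If some transverse graph has an admissible labeling for which some $\varphi_v$ has degree at least $2$, then $\Lambda$ admits a bubble map.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:circle} at each vertex, using a Riemann map that sends $v$ to $0$. We obtain quasiregular maps $\Phi_v:U_v\to U_v'$ and a common constant $r$. Let $S$ be the union of the points $x_e$ and the closed hyperbolic $r$-neighborhoods of all the rays. By the Koebe distortion theorem, the spherical diameter of a hyperbolic ball of radius $r$ tends to $0$ as its center tends to $\Lambda$. Hence $S$ is compact and meets $\Lambda$ only at the points $x_e$.

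Define $\beta=\Phi_v$ on $U_v$, and $\beta=\gamma_P$ on $P-S$. These open sets cover the sphere minus the points $x_e$, and the definitions agree on overlaps. The resulting map is quasiregular and finite-to-one. By Sto\"ilow factorization and Picard's theorem, it extends to a quasiregular map of $\Ch$. Its degree is at least that of $\varphi_v$ for every $v$.

The map $\beta$ sends $\Omega$ into $\Omega$. It sends $\Lambda$ into $\Lambda$, including the points $x_e$, since $\Lambda$ is perfect. So (B1) and (B2) hold. Each face $P$ meets two components of $\Omega$, and therefore meets $\Lambda$. Thus $\gamma_P^{-1}\circ\beta$ also satisfies (B3).
\end{proof}

\subsection{Kissing reflection groups}
\begin{prop}\label{prop:kissing}
A connected limit set of a kissing reflection group admits a bubble map.
\end{prop}
\begin{proof}
Let $\rho_1,\dots,\rho_n$ be the reflections in the boundaries of the closed disks $D_1,\dots,D_n$. Let $\Gamma$ be the orientation-preserving subgroup of the group they generate. Since $\Lambda$ is connected, the contact graph of the disks is $2$-connected \cite[Proposition 3.4]{LLM22}. Hence each component $\Pi_v$ of $\Ch-\bigcup_iD_i$ is a Jordan domain bounded by arcs of $k_v\ge3$ distinct circles. Each tangency point is a corner of two distinct $\Pi_v$.

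The domains $\Pi_v$, with their open sides, form a fundamental domain for the reflection group acting on $\Omega$. In particular, they lie in distinct components $U_v$. Each side of $\Pi_v$ is the fixed set of a reflection of $U_v$, so it is a complete geodesic. By Carath\'eodory's theorem applied to $\Pi_v$, it follows that $\Pi_v$ is an ideal $k_v$-gon in $U_v$ whose ideal vertices correspond to its corners.

Choose a point in each $\Pi_v$ and join it to the ideal vertices by geodesic rays. This gives a transverse graph dual to the contact graph. It has one face $P_i\supseteq\Int D_i$ for each $i$. Put $\gamma_{P_i}=\rho_1\rho_i$. For adjacent faces, $\gamma_{P_i}^{-1}\gamma_{P_j}=\rho_i\rho_j$ is a product of reflections in two consecutive sides of each of the two polygons involved. So the labeling is admissible.

The map $\rho_1\circ\varphi_v$ acts on the arc behind each side of $\Pi_v$ as the reflection in that side. It sends this arc onto the union of the other $k_v-1$ arcs. Therefore $\varphi_v$ has degree $k_v-1\ge2$, and Proposition \ref{prop:glue} applies.
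\end{proof}

\subsection{Components with a large common boundary}
We use the following theorem of Maskit \cite[Theorem 3]{Mas74}. If $U$ and $V$ are components of the domain of discontinuity of a finitely generated Kleinian group, then the limit set of $\Stab(U)\cap\Stab(V)$ is $\partial U\cap\partial V$.

\begin{prop}\label{prop:pants}
Suppose that $\Gamma$ is finitely generated, that $\Lambda$ is connected, and that two distinct components $U,V$ of $\Omega$ have at least three common boundary points. Then $\Lambda$ admits a bubble map.
\end{prop}
\begin{proof}
By Maskit's theorem, $H=\Stab(U)\cap\Stab(V)$ is non-elementary. Let $g\in H$ be loxodromic, with attracting and repelling fixed points $g^+$ and $g^-$. The annulus $U/\langle g\rangle$ is essentially embedded in the torus $(\Ch-\{g^\pm\})/\langle g\rangle$, so it has finite modulus. Thus $g$ acts on $U$ as a hyperbolic isometry, with ideal fixed points $g_U^\pm$. Its axis is $g$-invariant and so runs from $g^-$ to $g^+$ in $\Ch$. Consequently every geodesic ray in $U$ with ideal endpoint $g_U^\pm$ lands at $g^\pm$. The same holds in $V$.

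Choose loxodromic elements $g,h\in H$ with no common fixed point and with disjoint axes in $U$. For instance, $h$ can be a conjugate of $g$ by a high power of an independent loxodromic element. Replacing $h$ by $h^{-1}$ if necessary, we may assume that
$$\{g_U^-,h_U^-\}\text{ separates }h_U^+\text{ from }g_U^+\text{ in }\partial^IU.$$
Put $a=g^n$, $b=h^n$ and $c=ab$. For large $n$ the element $c$ is loxodromic. As $n\to\infty$ we have
$$c^-\to h^-,\qquad c_U^-\to h_U^-,\qquad a(h_U^+)\to g_U^+.$$
Fix $n$ so large that $g^-,h^+,c^-$ are distinct and
\begin{equation}\label{eq:sep}
\{g_U^-,c_U^-\}\text{ separates }h_U^+\text{ from }a(h_U^+).
\end{equation}

Choose a point in $U$ and a point in $V$. Join each of them by geodesic rays to the ideal points corresponding to $g^-$, $h^+$ and $c^-$. This gives a transverse graph with two vertices and three edges $e_1,e_2,e_3$, passing through $g^-,h^+,c^-$ respectively. Let $P_{ij}$ be the face bounded by $e_i\cup e_j$, and put
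$$\gamma_{P_{31}}=\mathrm{id},\qquad\gamma_{P_{12}}=a,\qquad\gamma_{P_{23}}=ab.$$
The labels across $e_1,e_2,e_3$ differ by $a,b,c$ respectively, so the labeling is admissible.

The induced covering of $\partial^IU$ preserves orientation, fixes $g_U^-$ and $c_U^-$, and sends $h_U^+$ to $a(h_U^+)$. By \eqref{eq:sep} it reverses the cyclic order of these three points. It is therefore not a homeomorphism, and Proposition \ref{prop:glue} applies.
\end{proof}

\subsection{Disconnected limit sets}\label{sec:disc}
\begin{prop}\label{prop:disc}
If $\Gamma$ is finitely generated and $\Lambda$ is disconnected, then $\Lambda$ admits a bubble map.
\end{prop}
\begin{proof}
Choose a smooth closed annulus $A$ that separates $\Lambda$ and lies in a component $U$ of $\Omega$. Let $X$ and $Y$ be the closures of its two complementary disks. It is a standard consequence of Ahlfors' finiteness theorem that $H=\Stab(U)$ has limit set $\partial U$. This set is infinite, and it meets both $\Int X$ and $\Int Y$.

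Fix a loxodromic element $g\in H$, and let $\mathbb T=(\Ch-\{g^\pm\})/\langle g\rangle$ be its quotient torus. Using high powers of loxodromic elements, we find $\gamma_1,\gamma_2\in H$ such that
$$Z_1=\gamma_1(X),\qquad Z_2=\gamma_2(Y)$$
are small and project injectively to disjoint disks in $\mathbb T$. Their boundaries lie in $U$.

\smallskip
\emph{Step 1: an invariant strip.} The open set $U'=U-\bigcup_{n\in\Z}g^n(Z_1\cup Z_2)$ is connected and $g$-invariant. A path in $U'$ from a point $z$ to $g(z)$ projects to a closed curve with primitive homology class in $\mathbb T$. Put this curve in general position and resolve its crossings, respecting the orientation. We obtain disjoint simple closed curves in $U'/\langle g\rangle$. The essential ones are parallel, so one of them represents the original class up to sign.

Join this simple curve to the projections of $Z_1$ and $Z_2$ by two arcs in $U'/\langle g\rangle$, and thicken the union to a closed annulus. The preimage of this annulus is a $g$-invariant strip $\Sigma$. It contains all the disks $g^n(Z_i)$, and the rest of it lies in $U$. Choose smooth coordinates $(s,t)\in\R\times[-2,2]$ on $\Sigma$ in which $g(s,t)=(s+1,t)$. After adjusting the coordinates and composing each $\gamma_i$ with a power of $g$, we may assume that $Z_1\cup Z_2$ lies in the interior of
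$$Z=\{s^2+t^2\le1/16\}.$$

\smallskip
\emph{Step 2: emptying $Z$.} Let $\rho(s)$ be a smooth function with values in $[0,1]$, equal to $0$ for $s\le-3/4$ and to $1$ for $s\ge-1/4$. Let $\eta(t)$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ near $\pm2$. Let $\chi$ be the time-one map of the vector field $\rho(s)\eta(t)\partial_s$, extended by the identity outside $\Sigma$.

The map $\chi$ is a homeomorphism of $\Ch$ that is smooth away from $g^+$. It commutes with $g$ on $\{s\ge0\}$, so it is quasiconformal. It equals $g$ on $g^n(Z)$ for $n\ge0$, and it is the identity on $g^n(Z)$ for $n<0$. Hence
$$\chi(\Lambda)=\Lambda-Z,\qquad Z^*:=\chi^{-1}(Z)\subseteq U.$$
Moreover, $\chi$ is M\"obius near every point of $\Lambda$ other than $g^+$, and it is the identity near $g^-$.

\smallskip
\emph{Step 3: the second sheet.} Choose a smooth closed disk $Z'\subseteq\Int Z$ containing $Z_1\cup Z_2$ in its interior, and a small closed disk $B\subseteq\Int A$. Both $Z'-\Int(Z_1\cup Z_2)$ and $A-\Int B$ are pairs of pants. So there is an orientation-preserving diffeomorphism
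$$\kappa:Z'\to\Ch-\Int B,\qquad\kappa|_{Z_i}=\gamma_i^{-1}\quad(i=1,2).$$
It satisfies $\kappa^{-1}(\Lambda)=\Lambda\cap Z$. Since $U$ is connected, there is also a diffeomorphism $\theta$ of $\Ch$, compactly supported in $U$, with $\theta(B)=Z^*$. Define
$$\beta=\chi^{-1}\text{ on }\Ch-\Int Z,\qquad\beta=\theta\circ\kappa\text{ on }Z'.$$
Each of these two pieces is mapped homeomorphically onto $\Ch-\Int Z^*$.

On the remaining annulus $Z-\Int Z'$, extend $\beta$ as a quasiregular branched double cover of $Z^*$ with the given boundary values. To do so, take a proper holomorphic map of degree two from an annulus to a disk, and adjust it by diffeomorphisms of the source and target.

The resulting map $\beta$ is quasiregular of degree $2$, and $\beta^{-1}(\Lambda)=(\Lambda-Z)\cup(\Lambda\cap Z)=\Lambda$. It is M\"obius near every point of $\Lambda-\{g^+\}$, and it is the identity near $g^-$.
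\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\Lambda$ is disconnected, Proposition \ref{prop:disc} gives a bubble map. If $\Lambda$ is connected, Proposition \ref{prop:pants} gives one in case (2), and Proposition \ref{prop:kissing} gives one in case (3). Now apply Theorem \ref{thm:E}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The residual set of a polyhedral circle packing is the limit set of the kissing reflection group generated by the reflections in the dual circles.

For a function group, the invariant component $U$ satisfies $\partial U=\Lambda$. If $\Lambda$ is disconnected, we are in case (1) of Theorem \ref{thm:B}. If $\Lambda$ is connected and the group is not totally degenerate, there is a second component $V$. Then $\partial U\cap\partial V=\partial V$ is infinite, so we are in case (2).
\end{proof}

\section{Two non-equivalence results}\label{sec:non}
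\begin{proof}[Proof of Proposition \ref{prop:D}(1)]
Suppose that a homeomorphism of $\Ch$ carries $\cA$ onto the Julia set of a transcendental entire function $f$. The Fatou components then correspond to the disks of the packing. Call a Julia point \emph{buried} if it lies on the boundary of no Fatou component. By Picard's theorem, some finite buried point $w$ has two distinct preimages $z_1,z_2$. These are also buried.

We claim that some Jordan curve $\sigma\subseteq\C$ surrounds $z_1$ and $z_2$ and consists of at most four arcs, each lying in the closure of one Fatou component. Let $p\in\cA$ be the point corresponding to $\infty$. If $p$ is a tangency point, move it to $\infty$ in the strip model, and use a curve through $H_+,C_n,H_-,C_{-n}$ with $n$ large. Otherwise $p$ lies in arbitrarily small interstices. Use a curve through the three disks bounding such an interstice and through their three tangency points.

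By the argument principle, $f(\sigma)$ winds at least twice around $w$. On the other hand, $f(\sigma)$ consists of at most four paths, each lying in $\overline U\cap\C$ for some Fatou component $U$. Each such set is simply connected and avoids $w$. Draw the contact graph of the Fatou components in $\Ch$, with its edges passing through the contact points. Then $f(\sigma)$ is homotopic in $\C-\{w\}$ to a closed edge path of length at most $4$. The graph is simple, so after cancelling backtracks this path is trivial or a Jordan curve. Its winding number around $w$ is at most $1$ in absolute value, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}(2)]
A convex cocompact group with carpet limit set is acylindrical. After passing to a torsion-free subgroup of finite index and applying a quasiconformal conjugacy, we may assume that all components of $\Omega$ are round \cite[Corollary 4.3]{McM90}. For such a limit set $\Lambda$, Merenkov \cite[Theorem 1.1]{Mer14} proved the following. If an open map from a connected, relatively open subset of $\Lambda$ to $\Lambda$ extends quasiregularly to a neighborhood of its domain, then it is the restriction of a M\"obius map.

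Suppose that $\psi$ is quasiconformal and that $\psi(\Lambda)$ is the Julia set of a transcendental meromorphic function $f$. Merenkov's theorem applies to $\psi^{-1}\circ f\circ\psi$ on the connected set $\Lambda-\{\psi^{-1}(\infty)\}$. So $f$ is injective on the finite part of its Julia set, contrary to Picard's theorem.
\end{proof}

\end{document}
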